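\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hi}{\mathrm{top}}
\newcommand{\Assign}{\textnormal{\textsc{Assign}}}

\title{A Short Proof of Optimal Padded Decomposition\\ for Bounded Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A padded decomposition cuts a weighted graph at random into clusters of diameter at most $\Delta$, while leaving any given ball of radius $\gamma\Delta$, for $\gamma\le\delta$, uncut with probability at least $e^{-\beta\gamma}$. Filtser, Friedrich, Issac, Kumar, Le, Mallek and Zeif proved that in graphs of treewidth $\tw$ one can take $\beta=O(\log\tw)$ and $\delta=\Omega(1)$, which is optimal.

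We give a short elementary proof of this theorem, with $\beta=32\ln(2(\tw+1)^2)$ and $\delta=1/32$. A three-step recursion assigns to each vertex a center within distance $3r$, so that each ball of radius $r$ uses at most $2(\tw+1)^2$ centers. A random ordering of the centers then gives the decomposition.
\end{abstract}

\section{Introduction}

Many graph algorithms begin by breaking their input into pieces of small diameter, and pay for the nearby vertices that get separated. Padded decompositions use randomness to spread this cost evenly. Let $G=(V,E,w)$ be a weighted graph, and call a partition of $V$ \emph{$\Delta$-bounded} if any two vertices of the same cluster are within distance $\Delta$ in $G$. A random $\Delta$-bounded partition is a \emph{$(\beta,\delta,\Delta)$-padded decomposition} if
\[
\Pr\bigl[\ball(v,\gamma\Delta)\subseteq P(v)\bigr]\ \ge\ e^{-\beta\gamma}
\qquad\text{for all $v\in V$ and $\gamma\in[0,\delta]$.}
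\]
Here $\ball(v,a)$ is the closed ball of radius $a$ around $v$, and $P(v)$ is the cluster of $v$. A \emph{$(\beta,\delta)$-padded decomposition scheme} consists of such a decomposition for each $\Delta>0$. The aim is to make the \emph{padding parameter} $\beta$ small.

Bartal~\cite{Bar96} showed that the right bound for $n$-vertex graphs is $\Theta(\log n)$. For $K_h$-minor-free graphs, Klein, Plotkin and Rao~\cite{KPR93} obtained $O(h^3)$. Fakcharoenphol and Talwar~\cite{FT03} lowered this to $O(h^2)$, and Abraham, Gavoille, Gupta, Neiman and Talwar~\cite{AGGNT19} to $O(h)$. Building on the multicut algorithm of Friedrich et al.~\cite{FIKMZ23}, Filtser et al.~\cite{FFIKLMZ25} then proved the following theorem, which is tight by Bartal's lower bound. (For $\tw\le1$, read $O(\log\tw)$ as $O(1)$.)

\begin{theorem}[\cite{FFIKLMZ25}]\label{thm:padded}
Weighted graphs of treewidth $\tw$ have $(O(\log\tw),\Omega(1))$-padded decomposition schemes that can be sampled in polynomial time.
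\end{theorem}

We know of two earlier proofs. The original one converts the tree decomposition into a tree partition and grows overlapping cores in subgraphs that change from round to round. From the cores it extracts a tree-ordered net, whose packing property needs a long analysis of the ranks and shadows of the cores. The second proof is due to Conroy and Filtser~\cite{CF25}, who obtained the bound $O(\log h)$ for all $K_h$-minor-free graphs. It builds a sparse cover on top of the buffered cop decomposition of Chang et al.~\cite{CCLMST24}.

Here we prove Theorem~\ref{thm:padded} from the definitions in about two pages. We never modify the graph, and we measure every distance in $G$ itself. The only outside result we use is an algorithm for finding a tree decomposition, which is needed for the running time when none is given.

\paragraph*{Sparse Covers.}
A \emph{$(\beta,s,\Delta)$-padded partition cover} is a family of at most $s$ partitions, each $\Delta$-bounded, such that every ball of radius $\Delta/\beta$ lies in a cluster of one of them. In a \emph{sparse cover} the clusters need not be grouped into partitions, as long as each vertex lies in at most $s$ of them. Our construction also gives the following.

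\begin{theorem}\label{thm:cover}
For each $\Delta>0$, weighted graphs of treewidth $\tw$ have $(8,2(\tw+1)^2,\Delta)$-padded partition covers.
\end{theorem}

This improves on the $(12,\poly(\tw),\Delta)$-padded partition covers of~\cite{FFIKLMZ25}. It does not recover the constant $6$ stated there for sparse covers.

\paragraph*{Center Maps.}
Both theorems come from one deterministic object. It is a sparse partition in the sense of Jia et al.~\cite{JLNRS05}, in which each cluster is named by a nearby vertex.

\begin{definition}\label{def:center}
An \emph{$(s,r)$-center map} of $G$ is a map $c:V\to V$ such that every $v\in V$ satisfies:
\begin{itemize}
\item \textsc{Covering.} $d(v,c(v))\le 3r$.
\item \textsc{Sparsity.} $|c(\ball(v,r))|\le s$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:main}
Given $r>0$ and a tree decomposition of $G$ with bags of size at most $k$, one can compute a $(2k^2,r)$-center map of $G$ in polynomial time.
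\end{lemma}

Section~\ref{sec:padded} derives Theorem~\ref{thm:padded} from this lemma, and Section~\ref{sec:center} proves the lemma. Theorem~\ref{thm:cover} is proved in Section~\ref{sec:cover}.

\paragraph*{Relation to Earlier Work.}
The plan of selecting bags greedily from the root down, so that each round gains one unit of width, comes from~\cite{FIKMZ23,FFIKLMZ25}. Conroy and Filtser~\cite{CF25} also follow this plan. From them we take the idea of recursing on disjoint sets of vertices, where each vertex is sent to the part of the tree holding the highest node close to it. The simplification comes from our rule for selecting bags and our measure of progress, both of which depend only on the balls around the vertices that still need a center. The rule is modeled on the breadth-first layering of a chordal graph, in which each layer has smaller clique number (see, e.g.,~\cite{KP08}).

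The random step is not new. That sparsity $s$ costs only a factor $O(\log s)$ in the padding was shown in~\cite{CF25}, using exponential clocks. We instead adapt the partition of Calinescu, Karloff and Rabani~\cite{CKR04} and its analysis by Mendel and Naor~\cite{MN07} (see also~\cite{MS09}).

\section{Preliminaries}

\paragraph*{Graphs.}
Throughout, $G=(V,E,w)$ is finite, connected and undirected, with nonnegative edge weights and shortest path distance $d$. For $A\subseteq V$ we write $d(v,A)=\min_{x\in A}d(v,x)$, with $d(v,\emptyset)=\infty$, and $\ball(A,r)=\{v\in V: d(v,A)\le r\}$. As in~\cite{FFIKLMZ25}, the diameter guarantee of the decomposition is weak, that is, measured by $d$.

\paragraph*{Treewidth.}
A \emph{tree decomposition} consists of a tree $T$ and a \emph{bag} $S_t\subseteq V$ for each node $t$. The two ends of each edge must share a bag, and the nodes whose bags contain any given vertex must form a nonempty subtree. The \emph{treewidth} is the least $\tw$ for which bags of size at most $\tw+1$ suffice. We root $T$ arbitrarily and count each node as its own ancestor.

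\section{Padded Decomposition from a Center Map}\label{sec:padded}

\begin{lemma}\label{lem:padded}
Given an $(s,r)$-center map $c$ of $G$, one can sample a $(32\ln s,\frac1{32},8r)$-padded decomposition in polynomial time.
\end{lemma}

\begin{proof}
Choose $R$ uniformly from $[\frac r4,\frac{3r}4]$ and, independently, a uniformly random ordering of $V$. Label each vertex $u$ by the first element of $c(\ball(u,R))$, and group vertices with equal labels into clusters. Each vertex is within $R+3r\le4r$ of its label, so the partition is $8r$-bounded.

Fix $v\in V$ and $\gamma\in[0,\frac1{32}]$, and let $\rho=\gamma\cdot8r\le\frac r4$. For $a\in[0,r]$ put $g(a)=\ln|c(\ball(v,a))|$, so that $0\le g(a)\le\ln s$. Every $u\in\ball(v,\rho)$ satisfies
\[
c(\ball(v,R-\rho))\ \subseteq\ c(\ball(u,R))\ \subseteq\ c(\ball(v,R+\rho)).
\]
If the first element of the set on the right belongs to the set on the left, then it is the label of every such $u$. Given $R$, this happens with probability $e^{g(R-\rho)-g(R+\rho)}$. Cancelling the common part of two integrals, we get
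\[
\E\bigl[g(R+\rho)-g(R-\rho)\bigr]
=\frac2r\left(\int_{3r/4-\rho}^{3r/4+\rho}g(a)\,da-\int_{r/4-\rho}^{r/4+\rho}g(a)\,da\right)
\le\frac{4\rho}{r}\ln s=32\gamma\ln s .
\]
By Jensen's inequality, $\Pr[\ball(v,\rho)\subseteq P(v)]\ge\E\bigl[e^{g(R-\rho)-g(R+\rho)}\bigr]\ge e^{-32\gamma\ln s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padded}]
Given $\Delta>0$, apply Lemmas~\ref{lem:main} and~\ref{lem:padded} with $r=\Delta/8$. From a tree decomposition with bags of size at most $k$, they produce a $(32\ln(2k^2),\frac1{32},\Delta)$-padded decomposition in polynomial time. An optimal tree decomposition has $k=\tw+1$. If none is given, the polynomial time algorithm of Feige, Hajiaghayi and Lee~\cite{FHL08} finds a tree decomposition with $k=O(\tw\sqrt{\log\tw})$, and $32\ln(2k^2)$ is still $O(\log\tw)$.
\end{proof}

\section{Center Maps for Graphs of Bounded Treewidth}\label{sec:center}

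We now prove Lemma~\ref{lem:main}. Fix $r>0$ and a rooted tree decomposition with bags of size at most $k$. Say that a vertex $u$ \emph{sees} a node $t$ if $d(u,S_t)\le r$, and let $\hi(u)$ be a node of least depth that $u$ sees.

\begin{observation}\label{obs:path}
If $u$ sees $z$, then $\hi(u)$ is an ancestor of $z$, and $u$ sees every node on the path between them.
\end{observation}

\begin{proof}
The ball $\ball(u,r)$ induces a connected subgraph of $G$. Each of its vertices occupies a subtree of $T$, and the subtrees of adjacent vertices intersect. Hence their union, which is the set of nodes that $u$ sees, is a subtree. Its root is $\hi(u)$.
\end{proof}

\subsection{The Construction}

The procedure below assigns centers to a nonempty set $U\subseteq V$. We obtain $c$ by running $\Assign(V)$. Each call works on the whole tree $T$ and makes its own marks.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
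$\Assign(U)$
\begin{enumerate}
\item \textbf{Mark.} Mark the root, and visit the other nodes from the top down. At a node $y$ whose nearest marked proper ancestor is $t$, mark $y$ if no vertex of $U$ sees both $y$ and $t$.
\item \textbf{Split.} The \emph{region} of a marked node $t$ consists of the nodes whose nearest marked ancestor is $t$ (including $t$ itself). For each marked $t$, let
\[
U_t=\{u\in U:\ \hi(u)\text{ is in the region of }t\},
\qquad
F_t=\{u\in U_t:\ d(u,S_t)>3r\}.
\]
\item \textbf{Assign or recurse.} For each marked $t$ and each $u\in U_t\setminus F_t$, let $c(u)$ be a vertex of $S_t$ nearest to $u$. Call $\Assign(F_t)$ for each nonempty $F_t$.
\end{enumerate}
\end{minipage}}
\end{center}

The sets $U_t$ partition $U$, so no vertex is assigned twice. A vertex that is assigned gets a center within distance $3r$.

\subsection{The Analysis}

We show that a ball of radius $r$ follows a single branch of the recursion, taking centers from at most two bags in each call, and that a branch has at most $k$ calls. Both claims concern one call $\Assign(U)$.

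\begin{claim}\label{clm:local}
Each ball $\ball(v,r)$ meets at most two of the sets $U_t$, and at most one of the sets $F_t$.
\end{claim}

\begin{proof}
Let $X=U\cap\ball(v,r)$. Choose a node $z$ with $v\in S_z$, and let $t$ be its nearest marked ancestor. If $X\subseteq U_t$ we are done, so consider any $u\in X\setminus U_t$.

The vertex $u$ sees $z$, and the path from $z$ to $t$ lies in the region of $t$. By Observation~\ref{obs:path}, $\hi(u)$ is therefore a proper ancestor of $t$, and $u$ sees $t$. Let $t'$ be the nearest marked proper ancestor of $t$. Since $t$ was marked, $u$ does not see $t'$. Hence $\hi(u)$ lies strictly between $t$ and $t'$, and $u\in U_{t'}$. This shows that $X\subseteq U_t\cup U_{t'}$.

Moreover, since $u$ sees $t$, every $x\in X$ has $d(x,S_t)\le d(x,u)+d(u,S_t)\le2r+r$. Thus $X$ is disjoint from $F_t$, and can meet only $F_{t'}$.
\end{proof}

To bound the depth, we count only those vertices of a bag that are close to $U$. Define
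\[
\Phi(U)=\max_{u\in U}\,\bigl|S_{\hi(u)}\cap\ball(U,r)\bigr| .
\]
Since $u$ sees $\hi(u)$, we have $1\le\Phi(U)\le k$ for every nonempty $U$.

\begin{claim}\label{clm:progress}
If $F_t\ne\emptyset$, then $\Phi(F_t)\le\Phi(U)-1$.
\end{claim}

\begin{proof}
Let $u\in F_t$ and $y=\hi(u)$. As $u$ sees $y$ but not $t$, the node $y$ is an unmarked node in the region of $t$. It was left unmarked because some $q\in U$ sees both $y$ and $t$. Choose $x\in S_y$ with $d(x,q)\le r$. Then $x\in\ball(U,r)$. On the other hand, $d(x,S_t)\le 2r$, while every vertex of $F_t$ is farther than $3r$ from $S_t$, so $x\notin\ball(F_t,r)$. Since $\ball(F_t,r)\subseteq\ball(U,r)$, it follows that
\[
|S_y\cap\ball(F_t,r)|\ \le\ |S_y\cap\ball(U,r)|-1\ \le\ \Phi(U)-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Claim~\ref{clm:progress}, the recursion has at most $k$ levels. It therefore terminates and gives every vertex a center within distance $3r$. The calls on one level have disjoint nonempty inputs, so there are at most $k|V|$ calls, and the running time is polynomial.

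Fix $v\in V$. By Claim~\ref{clm:local}, the ball $\ball(v,r)$ meets the input of at most one call on each level. By the same claim, the centers that this call gives to vertices of the ball come from at most two bags. Hence $|c(\ball(v,r))|\le k\cdot2k$.
\end{proof}

This completes the proof of Theorem~\ref{thm:padded}.

\section{Application to Sparse Covers}\label{sec:cover}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Run $\Assign(V)$ with $k=\tw+1$ and $r=\Delta/8$, and fix an enumeration of each bag. Consider the call in which a vertex $u$ gets its center, say with $u\in U_t\setminus F_t$. Color $u$ by a triple: the level of the call, the parity of the number of marked ancestors of $t$ in that call, and the position of $c(u)$ in $S_t$. There are at most $2k^2$ colors.

A ball $\ball(v,r)$ meets the input of at most one call on each level, and the two nodes $t,t'$ in the proof of Claim~\ref{clm:local} have opposite parities. Hence vertices of $\ball(v,r)$ with the same color have the same center.

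For a color $i$ and a vertex $x$, let $C_{i,x}$ be the union of the balls $\ball(u,r)$ over all $u$ of color $i$ with $c(u)=x$. This set lies in $\ball(x,4r)$, so its diameter is at most $\Delta$. By the previous paragraph, no vertex $v$ lies in two of these sets with the same color. Adding singletons thus gives one $\Delta$-bounded partition per color. Finally, each ball $\ball(u,\Delta/8)$ lies in $C_{i,c(u)}$, where $i$ is the color of $u$.
\end{proof}

\end{document}
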